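\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wa}{\widehat{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}{\operatorname{fill}}
\newcommand{\sfl}{\operatorname{sfill}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{charge}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sH}{\mathsf{H}}

\begin{document}

\title{Lifted Fillings and Charge for Affine Crystals}
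\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kirillov-Reshetikhin crystal, Kashiwara-Nakashima column, quantum alcove model, energy function, charge.}
\subjclass[2020]{Primary 05E10; Secondary 17B37.}

\begin{abstract}
We prove that the filling map is an affine crystal isomorphism between the quantum alcove model and the tableau model for tensor products of column shape Kirillov-Reshetikhin crystals, and we invert it by explicit algorithms. This is done in all orthogonal and symplectic affine types, twisted or not, with the factors in any order and with spin columns allowed. A version in terms of paths holds in every affine type. As a consequence, the energy function is computed by a charge statistic, which counts how often the rows of a filling wind around the alphabet. Formulas of this kind for columns were known in types $A$ and $C$.
\end{abstract}

\maketitle

\section{Introduction}

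Kirillov-Reshetikhin (KR) crystals are finite crystals for affine Lie algebras. Tensor products of the column shape ones, $B^{k,1}$, have two standard realizations. The tableau model uses Kashiwara-Nakashima (KN) columns \cite{KN,FOS}, and its vertices are easy to list. The quantum alcove model \cite{LL15} uses paths in the quantum Bruhat graph. It is uniform across the untwisted types, and the energy function can be read off from it \cite{LNSSS2}.

In types $A$ and $C$, Lenart \cite{Len12} related the two models by a filling map, and translated the grading of the second one into a charge statistic on columns. Lenart and Lubovsky \cite{LL15} proved that this map is a crystal isomorphism, and Lenart and Schilling \cite{LS} proved that charge computes the energy. A similar bijection and a charge statistic in types $B$ and $D$ were predicted in \cite[Section 9]{Len12}.

Briggs, Lenart, and Schultze \cite{BLS} inverted the filling map in type $B_n$, for columns of weakly decreasing heights less than $n$, using a pattern that they call being blocked off. They state the type $D_n$ analogue without proof. Their proofs concern bijectivity; the crystal operators and the charge are not treated. Independently, Ishii \cite{Ish} identified the KN columns of a single factor with quantum Lakshmibai-Seshadri (LS) paths, and gave a tableau criterion for the semi-infinite Bruhat order, in the untwisted classical types.

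In this paper we remove these restrictions. Theorem~\ref{thm:main} shows that the filling map is a crystal isomorphism and gives its inverse, for every sequence of columns (spin or not) in the types
\[
B_n^{(1)},\quad C_n^{(1)},\quad D_n^{(1)},\quad A_{2n-1}^{(2)},\quad A_{2n}^{(2)},\quad D_{n+1}^{(2)}.
\]
Theorem~\ref{thm:charge} gives a charge formula for the energy in the same generality. Both rest on Theorem~\ref{thm:general}, which holds in every affine type. As in \cite{LL15,LNSSS2}, the model that starts at the identity omits the last arrow of each $0$-string. We allow any starting element, and then every arrow is realized.

The main device is to let the entries of a filling be integers rather than letters, so that a column is part of an element of the affine Weyl group. Reordering a column then means finding a least element in the semi-infinite Bruhat order, and being blocked off is a parity condition at a fork of the Dynkin diagram.

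Several ingredients come from earlier work. The least elements are those of the tilted Bruhat theorem \cite{LNSSS1}, which is used in a similar way in \cite{LNSSS2}. Arbitrary starting elements appear in \cite{KLN}. Twisted quantum alcove walks and twisted quantum LS paths appear in \cite{OS} and \cite{AdK}, respectively. Our analysis of the crystal operators follows \cite{LP,LL15}, and the reduction to straight paths adapts an argument of \cite{AK,NS08}. Proposition~\ref{prop:crit}(1) is a counting version of Ishii's criterion (see \cite{GGG} for type $A$), and Proposition~\ref{prop:col} is due to Briggs \cite{Bri} and Ishii in types $B_n^{(1)}$ and $D_n^{(1)}$. We prove both in the form that we need.

\section{Background}

\subsection{Root systems}
Let $\widehat{\mathfrak g}$ be an affine Kac-Moody algebra, with nodes $0,\ldots,n$ numbered as in \cite{Kac}. Deleting the node $0$ leaves a finite root system in a Euclidean space $V$, with Weyl group $W$, longest element $w_\circ$, and fundamental weights $\omega_1,\ldots,\omega_n$. We write $\dot\gamma\in V$ for the classical part of a real root $\gamma$, and $\alpha_p\in V$ for that of the $p$th simple root, $0\le p\le n$. Let $\Phi$ be the set of indivisible vectors among the $\dot\gamma$. This is the finite root system above, except in type $A_{2n}^{(2)}$, where that system is $C_n$ and $\Phi$ is $B_n$.

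Let $\Wa=\langle s_0,\ldots,s_n\rangle$ be the Weyl group of $\widehat{\mathfrak g}$, and let $x\mapsto\dot x$ be the projection to $W$. The level zero action of $\Wa$ has the form $x\nu=\dot x\nu-\deg_x(\nu)\,\delta/a_0$ for $\nu\in V$, where $\delta$ is the null root and $a_0$ is its coefficient at the node $0$. Thus $\deg_1=0$ and
\begin{equation}\label{eq:deg}
\deg_{s_px}(\nu)=\deg_x(\nu)+\delta_{p,0}\,\langle\dot x\nu,\alpha_0^\vee\rangle .
\end{equation}

The \emph{semi-infinite Bruhat order} on $\Wa$ is generated by the \emph{steps} $x<s_\gamma x$, where $\gamma$ is a positive real root and $\dot x^{-1}\dot\gamma$ is a positive multiple of a root $\beta\in\Phi^+$, called the \emph{label}. If $\Wa$ is identified with the alcoves of its own reflection arrangement, such a step is a reflection that moves an alcove in the direction $\beta$ \cite{Lus}. We write $x\uparrow\beta$ for the result of the shortest step with label $\beta$.

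The order depends only on the pair $W\subset\Wa$, and this pair always comes from some untwisted algebra. By the \emph{quantum Bruhat graph} we mean the graph of that algebra, with its labels rescaled to lie in $\Phi^+$. So the following standard facts hold in all types; see \cite{Lus} and \cite[Section 4.1 and Appendix A]{INS}.

\begin{enumerate}
\item[(O1)] The order is graded, and is invariant under right multiplication by translations. The covers are the steps $x\lessdot x\uparrow\beta$ for which $\dot x\to\dot xs_\beta$ is an edge of the quantum Bruhat graph. For dominant $\nu$, the function $x\mapsto\deg_x(\nu)$ is weakly increasing. The element $(x\uparrow\beta)\uparrow\beta$ is a translate of $x$, with larger degree on $\nu$ if $\langle\nu,\beta^\vee\rangle>0$.
\item[(O2)] We have $x\lessdot s_px$ if $\dot x^{-1}\alpha_p>0$, and $s_px\lessdot x$ otherwise. If $x\lessdot y\ne s_px$, then $s_px<s_py$ is a step with the same label. In particular, $x\mapsto\min(x,s_px)$ and $x\mapsto\max(x,s_px)$ preserve the order.
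\item[(O3)] From any $x$ one can reach an element with prescribed classical part by going up along covers $z\lessdot s_pz$, and also by going down along such covers. (Follow a minimal gallery to a distant alcove in the dominant or antidominant direction.)
\end{enumerate}
We also use the shellability of the quantum Bruhat graph \cite{BFP}, combined with \cite[Lemma 1]{Pos}. Fix a reflection order on $\Phi^+$.
\begin{enumerate}
\item[(O4)] Given $x\in\Wa$ and $w\in W$, exactly one saturated chain starts at $x$, has strictly increasing labels, and ends at an element $y$ with $\dot y=w$. This $y$ is the least element of $\{y'\ge x:\dot y'=w\}$, and the chain is the lexicographically least saturated chain from $x$ to $y$.
\end{enumerate}

\subsection{Kirillov-Reshetikhin crystals}\label{sec:KR}
Fix any sequence $k_1,\ldots,k_r$ in $\{1,\ldots,n\}$, and let
\[
B=B^{k_1,1}\otimes\cdots\otimes B^{k_r,1},\qquad \lambda=\omega_{k_1}+\cdots+\omega_{k_r}.
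\]
We use the tensor product convention of \cite{LL15,BLS}. By Naito and Sagaki \cite{NS06,NS05}, in every affine type $B^{k,1}$ is the crystal of projected level zero LS paths of shape $\omega_k$, and tensor products are given by concatenation. To match our convention, we traverse Littelmann's paths \cite{Lit} backwards. We need only the following properties.

The set $B$ is finite, and consists of piecewise linear paths $\pi:[0,r]\to V$ with $\pi(0)=0$ whose directions on $(a-1,a)$ lie in $W\omega_{k_a}$. It contains the \emph{straight paths} $w\pi_\circ$ for $w\in W$, where $\pi_\circ$ has direction $\omega_{k_a}$ on $(a-1,a)$. For each $p$, the function $g(t)=\langle\pi(t),\alpha_p^\vee\rangle$ takes integer values at integer times and at its peaks. We have $\varphi_p(\pi)=\max g$ and $\ve_p(\pi)=\max g-g(r)$.

Let $M=\max g$. The operator $f_p$ applies $s_p$ to the directions on an interval where $g$ rises weakly from $M-1$ to $M$, and before which $g\le M-1$. The operator $e_p$ does so on an interval where $g$ falls weakly from $M$ to $M-1$, and after which $g\le M-1$. Hence $f_p^{\max}=f_p^{\varphi_p}$ applies $s_p$ wherever $g$ equals its running maximum. These rules define mutually inverse operators on all paths with the above integrality property.

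Let $R$ be the combinatorial $R$-matrix, that is, the crystal isomorphism that interchanges two factors. The \emph{local energy} $\sH$ on a product of two factors vanishes on $\pi_\circ$ and is constant on classical components. Under $f_0$, it increases by $1$ if $f_0$ acts on the right factor both before and after applying $R$, decreases by $1$ if $f_0$ acts on the left factor both times, and is unchanged otherwise. For $b=b_1\otimes\cdots\otimes b_r$, let $b_a^{(i)}$ be the $i$th factor after the $a$th factor has been moved to position $i\le a$ by $R$-matrices. The \emph{energy} \cite{HKOTT,ST} is
\begin{equation}\label{eq:energy}
E(b)=\sum_{a=1}^r\Big(E(b_a^{(1)})+\sum_{i<a}\sH(b_i\otimes b_a^{(i+1)})\Big).
\end{equation}
The energy of a single column is recalled in Section~\ref{sec:col}. Our sign is opposite to the one in \cite{LS}.

\subsection{The quantum alcove model}
Consider the alcoves cut out by the hyperplanes $H_{\beta,l}=\{v:\langle v,\beta^\vee\rangle=l\}$, for $\beta\in\Phi^+$ and $l\in\Z$, and let $A_\circ$ be the fundamental one. A \emph{$\lambda$-chain} $(\beta_1,\ldots,\beta_m)$ records a reduced alcove path $A_0=-A_\circ,\ldots,A_m=\lambda-A_\circ$, whose $j$th step crosses $H_{\beta_j,l_j}$ in the direction $\beta_j$. (These alcoves are the negatives of the usual ones.)

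\begin{definition}\label{def:adm}
Let $x\in\Wa$. A subset $J\subseteq\{1,\ldots,m\}$ is \emph{$x$-admissible} if there is a sequence $x=x_0,x_1,\ldots,x_m$ in which $x_j=x_{j-1}$ for $j\notin J$, and $x_{j-1}\lessdot x_j$ is a cover with label $\beta_j$ for $j\in J$. In type $A_{2n}^{(2)}$ we also require $l_j$ to be even whenever $x_j=s_\gamma x_{j-1}$ with $\dot\gamma\notin\Phi$. We write $\A(x)$ for the set of these $J$.
\end{definition}

Let $\phi_j$ be the product, from left to right, of $\dot x$ and the reflections in $H_{\beta_i,l_i}$ for $i\in J$, $i\le j$. The \emph{folded path} consists of the alcoves $\phi_j(A_j)$, and $\wt(J)=\phi_m(\lambda)$.

Fix $p$. Let $I$ be the set of $j$ for which the wall $\phi_j(H_{\beta_j,l_j})$ has an equation $\langle\cdot,\alpha_p^\vee\rangle=h_j$ with $h_j\in\Z$. Put $\widehat I=I\cup\{\infty\}$, $h_\infty=\langle\wt(J),\alpha_p^\vee\rangle$, and $M=\max_{j\in\widehat I}h_j$. Let $c_0=0$ if $x<s_px$, and $c_0=1$ otherwise. If $M>c_0$, let $j_1$ be the first index with $h_{j_1}=M$, let $j_0$ be its predecessor in $\widehat I$, and set
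\[
f_p(J)=(J\setminus\{j_1\})\cup\{j_0\}.
\]
Otherwise set $f_p(J)=0$. The operator $e_p$ is the partial inverse of $f_p$. Lemma~\ref{lem:ops} shows that $f_p$ is well defined. For an untwisted algebra and $x=1$, we have $c_0=\delta_{p,0}$, and this is the quantum alcove model of \cite{LL15}.

\section{The bijection in arbitrary affine type}

\subsection{The filling map}
Call $\beta\in\Phi^+$ a \emph{$k$-root} if $\langle\omega_k,\beta^\vee\rangle>0$. For each $k$, fix a reflection order in which the $k$-roots come first. Let $\Gamma(k)$ list the pairs $(t,\beta)$, where $0\le t<1$, $\beta$ is a $k$-root, and $t\langle\omega_k,\beta^\vee\rangle\in\Z$. The pairs are ordered by the \emph{time} $t$, and then by the reflection order. Let $\Gamma=\Gamma(k_1)\cdots\Gamma(k_r)$, with the times in the $a$th factor shifted by $a-1$. Write $(t_j,\beta_j)$ for its $j$th term, and put $t_0=0$ and $t_{m+1}=t_\infty=r$. A \emph{block} consists of all the terms with a given time.

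This is a $\lambda$-chain. Indeed, the hyperplanes through $t\omega_k$ correspond to a root subsystem, and our order restricts to a reflection order of it. So the block of time $t$ describes a gallery around $t\omega_k$. It starts at the alcove on the negative side of all these hyperplanes, and crosses exactly those that are not parallel to $\omega_k$. These galleries fit together. They also show that $\pi_\circ(t_j)\in H_{\beta_j,l_j}$, and that $\pi_\circ([t_j,t_{j+1}])$ lies in the closure of $A_j$.

For $J\in\A(x)$, put $\mathbf x_t=x_j$ for $t_j<t<t_{j+1}$. We define $\fl(J)$ to be the path with direction $\dot{\mathbf x}_t\,\pi_\circ'(t)$ at time $t$. Equivalently, $\fl(J)(t)=\phi_j(\pi_\circ(t))$ on $[t_j,t_{j+1}]$.

\begin{theorem}\label{thm:general}
In every affine type, and for every $x\in\Wa$, the map $\fl$ is a weight preserving bijection from $\A(x)$ to $B$. If $b=\fl(J)$, then $f_p(J)\neq0$ if and only if $\varphi_p(b)>c_0$, and in this case $\fl(f_p(J))=f_p(b)$.
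\end{theorem}

Thus $\A(x)$ realizes all the $p$-arrows of $B$ whenever $x<s_px$. The model $\A(1)$ realizes the \emph{dual Demazure arrows}, namely all arrows except the last one in each $0$-string. The proof is given in Section~\ref{sec:proofgen}.

\subsection{The inverse map}
The following is a form of the tilted Bruhat theorem \cite{LNSSS1}.

\begin{lemma}\label{lem:up}
Let $z\in\Wa$ and $\mu\in W\omega_k$. Exactly one saturated chain starts at $z$, has strictly increasing labels that are $k$-roots, and ends at an element $y$ with $\dot y\omega_k=\mu$. Its endpoint, denoted $\up(z,\mu)$, is the least element of $\{y\ge z:\dot y\omega_k=\mu\}$.
\end{lemma}

\begin{proof}
Let $y'\ge z$ satisfy $\dot y'\omega_k=\mu$. The chain in (O4) from $z$ to the classical part $\dot y'$ ends weakly below $y'$. Its initial part labeled by $k$-roots is a chain as required.

It remains to prove uniqueness. Take two such chains, ending at $y_1$ and $y_2$. Their classical parts lie in one coset of the stabilizer of $\omega_k$, and this coset induces a copy of the quantum Bruhat graph of the stabilizer. By (O4) for that graph, we can extend the first chain to the classical part $\dot y_2$, using increasing labels that are not $k$-roots. By uniqueness in (O4), the result is the second chain. So the extension is empty.
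\end{proof}

\begin{proposition}\label{prop:inv}
Let $J\in\A(x)$, and consider a block of time $t$ in a factor $\Gamma(k)$. Let $\mu$ be the direction of $\fl(J)$ just after $t$. Let $\beta_j$ belong to the block, and put $z=x_{j-1}$.
\begin{enumerate}
\item The element reached at the end of the block is $y=\up(z,\mu)$. In particular, $\fl$ is injective.
\item We have $j\in J$ if and only if some $y'\ge z\uparrow\beta_j$ satisfies $y'\omega_k=y\omega_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rest of the block gives a chain as in Lemma~\ref{lem:up}, which proves (1). If $j\in J$, we may take $y'=y$ in (2).

For the converse, we first note that the lexicographically least saturated chain in any interval has weakly increasing labels. Indeed, suppose that two consecutive covers have decreasing labels. Their endpoints have distinct classical parts of equal length parity. So (O4) joins the same endpoints by a lexicographically smaller chain of length two.

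The root $\beta_j$ is a positive combination of the labels of any chain from $z$ to $z\uparrow\beta_j$. In a reflection order, no root is a positive combination of later roots. So the least saturated chain from $z$ to $z\uparrow\beta_j$ starts with a label at most $\beta_j$. The same is then true of the least saturated chain from $z$ to $y'$.

The initial part of the latter chain labeled by $k$-roots ends at some $y''$ with $y''\omega_k=y\omega_k$. If a label were repeated in this part, we could delete the two steps and translate the rest. By (O1), this would give an element above $z$ with direction $\mu$ and smaller degree on $\omega_k$ than $y$, which is impossible. By Lemma~\ref{lem:up}, this part is therefore the chain given by the rest of the block. Its first label is at most $\beta_j$, so $j\in J$.
\end{proof}

\subsection{The energy function}
For $b=\fl(J)$ with $J\in\A(x)$, define
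\[
d_a(x,b)=\int_{a-1}^{a}\deg_{\mathbf x_t}(\omega_{k_a})\,dt .
\]
By Proposition~\ref{prop:inv}(1), this depends only on $x$ and $b_1,\ldots,b_a$. The next result is also proved in Section~\ref{sec:proofgen}.

\begin{proposition}\label{prop:energy}
The functions $d_a(1,\cdot)$ are constant on classical components, and
\[
d_a(1,b)=d_1(1,b_a^{(1)})+\sum_{i<a}\sH(b_i\otimes b_a^{(i+1)}).
\]
\end{proposition}

\section{The bijection in the orthogonal and symplectic types}

\subsection{The Kirillov-Reshetikhin crystals}\label{sec:col}
We now take $V=\mathbb R^n$ and $\alpha_p=\ve_p-\ve_{p+1}$ for $0<p<n$. The remaining data are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{type}&\text{classical type}&\alpha_0&\alpha_n&\text{forked walls}&\kappa&\text{heights }h\ge0\\ \hline
C_n^{(1)}&C_n&-2\ve_1&2\ve_n&\text{none}&1&k\\
B_n^{(1)}&B_n&-\ve_1-\ve_2&\ve_n&0&1&k,k-2,\ldots\\
D_n^{(1)}&D_n&-\ve_1-\ve_2&\ve_{n-1}+\ve_n&0,\,n&1&k,k-2,\ldots\\
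A_{2n-1}^{(2)}&C_n&-\ve_1-\ve_2&2\ve_n&0&1&k,k-2,\ldots\\
D_{n+1}^{(2)}&B_n&-\ve_1&\ve_n&\text{none}&2&k,k-1,\ldots\\
A_{2n}^{(2)}&C_n&-\ve_1&2\ve_n&\text{none}&2&k,k-1,\ldots
\end{array}
\]
The \emph{letters} are $1<\cdots<n<\overline n<\cdots<\overline1$, and we identify $\overline a$ with $2n+1-a$. A \emph{plain column} is a set of letters containing no pair $a,\overline a$. Its weight is the sum of $\ve_a$ over its unbarred letters $a$ and of $-\ve_a$ over its barred letters $\overline a$.

The \emph{spin nodes} are $n$ in classical type $B_n$, and $n-1,n$ in type $D_n$. For these nodes, $B^{k,1}$ consists of the plain columns of height $n$. In type $D_n$, the number of barred letters is even for $k=n$ and odd for $k=n-1$. The path of a spin column has constant direction, equal to half the weight of the plain column, and its energy is $0$.

For the other nodes, $\omega_k=\ve_1+\cdots+\ve_k$. Then $B^{k,1}$ is classically the union of the crystals of KN columns of the heights $h$ in the table \cite{FOS}. This decomposition is multiplicity free, so the labeling by columns is canonical. A column of height $h$ has energy $\kappa(k-h)/2$.

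A KN column $C$ is \emph{split} as follows \cite{Lec}. In type $D_n$, first replace each factor $\overline n\,n$ by $0\,0$. Let $z_1\ge z_2\ge\cdots$ list the zeros of $C$, regarded as larger than $n$, and the unbarred letters $z$ with $z,\overline z\in C$. Let $v_i$ be the largest unbarred letter below $z_i$ and $v_{i-1}$ with $v_i,\overline{v_i}\notin C$. Replacing each $z_i$ by $v_i$ gives a plain column $lC$, and replacing each $\overline{z_i}$ by $\overline{v_i}$ gives $rC$ (here $\overline0=0$).

To \emph{extend} this pair \cite{Bri}, take the $k-h$ smallest $a\le n$ with $a,\overline a\notin lC$. Add the letters $\overline a$ to $lC$ and the letters $a$ to $rC$. We denote the result by $(C^l,C^r)$.

\begin{proposition}\label{prop:col}
The path of $C\in B^{k,1}$ has direction $\wt(C^l)$ on $(0,\frac12)$ and $\wt(C^r)$ on $(\frac12,1)$.
\end{proposition}

The proof is in Section~\ref{sec:proofcol}.

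\subsection{The quantum alcove model and filling map}
Each integer $v$ has a \emph{letter}, namely its residue in $\{1,\ldots,2n\}$, and a \emph{winding number} $\lfloor(v-1)/2n\rfloor$. The \emph{cut} $c$ lies between $c$ and $c+1$, and is considered modulo $2n$. The cuts $0$ and $n$ are the \emph{walls}.

We realize $\Wa$ by permutations of $\Z$ that commute with $v\mapsto v+2n$ and $v\mapsto1-v$; compare \cite[Chapter 8]{BB}. For $0<p<n$, the generator $s_p$ interchanges $p$ and $p+1$. For a wall $\tau$, let $\sigma_\tau$ interchange $\tau$ and $\tau+1$. Then $s_\tau=\sigma_\tau$ if $\tau$ is not forked. At forked walls, $s_0=\sigma_0s_1\sigma_0$ and $s_n=\sigma_ns_{n-1}\sigma_n$.

We write $x$ as the vector $(x(1),\ldots,x(n))$, and call $x(i)$ its entry in \emph{row} $i$. The letters of the entries give the signed permutation $\dot x$. By \eqref{eq:deg},
\begin{equation}\label{eq:wind}
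\deg_x(\ve_i)=\kappa\cdot(\text{winding number of }x(i)).
\end{equation}
For two such permutations $x,y$ and for $1\le j\le n$, define
\[
N_j^x(c)=\sum_{i\le j}\Big\lfloor\frac{x(i)-c-1}{2n}\Big\rfloor,\qquad F_j(c)=N_j^y(c)-N_j^x(c).
\]
Thus $F_j(c)$ is the net number of times that rows $1,\ldots,j$ cross the cut $c$ on the way from $x$ to $y$. In type $D_n$ we also allow the index $j=\overline n$, which refers to the rows $1,\ldots,n-1,\overline n$; note that $x(\overline n)=2n+1-x(n)$. If $x\in\Wa$, then $y\in\Wa$ exactly when $F_n(\tau)$ is even at each forked wall $\tau$. The same holds with $F_{\overline n}$.

Write $(i,l)=\ve_i-\ve_l$ and $(i,\overline l)=\ve_i+\ve_l$ for $i\ne l$, and let $(i,\overline\imath)$ be the positive root proportional to $\ve_i$. A step with label $\beta=(i,l)$ or $(i,\overline l)$ adds $d\beta$ to $x$, where $d>0$ and $x(i)+d$ has the same letter as $x(l)$ or $x(\overline l)$, respectively. A step with label $(i,\overline\imath)$ reflects $x(i)$ upwards in a copy of a wall that is not forked. The shortest such step gives $x\uparrow\beta$.

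We order the $k$-roots as in \cite{Len12,BLS}. Let $\Gamma^l(k)$ be the concatenation, for $i=k,\ldots,1$, of
\[
(i,k+1),\ldots,(i,n),\ (i,\overline\imath),\ (i,\overline n),\ldots,(i,\overline{k+1}),\ (i,\overline{i-1}),\ldots,(i,\overline1),
\]
omitting $(i,\overline\imath)$ in type $D_n$. This begins a reflection order, as one sees by lowering the coordinates $k,\ldots,1$ of a regular dominant vector one at a time. For a node that is not a spin node, $\Gamma(k)$ has two blocks: $\Gamma^l(k)$, and its subsequence $\Gamma^r(k)$ of roots with $\langle\omega_k,\beta^\vee\rangle=2$. When $\Phi$ has type $B_n$, the second block contains the roots $(i,\overline\imath)$; these are missing from the chain displayed in \cite{BLS}.

For the spin node $n$ there is the single block $\Gamma^l(n)$. For the spin node $n-1$ of type $D_n$, we make the following convention throughout: proceed as for $k=n$, with the roles of the rows $n$ and $\overline n$ interchanged.

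The \emph{lifted filling} of $J\in\A(1)$ has one column for each block. This column lists the first $k$ entries of the element reached at the end of the block. Replacing the entries by their letters and sorting each column gives the sorted filling $\sfl(J)$, as in \cite{Len12,BLS}.

\subsection{The inverse map}
For a wall $\tau$ and $1\le q\le n$, the \emph{window} $(\tau,q)$ consists of the letters of $\tau-q+1,\ldots,\tau+q$. A plain column \emph{fills} the window if it contains $q$ of these letters. The next definition is modeled on the blocked off condition of \cite{BLS}.

\begin{definition}\label{def:block}
The pair $x,y$ is \emph{blocked at $j$} if there are a forked wall $\tau$ and a window $(\tau,q)$ such that:
\begin{enumerate}
\item the letters in rows $1,\ldots,j$ of $x$ fill the window, and so do those of $y$;
\item $F_j(\tau+q)=0$ and $F_j(\tau)$ is odd.
\end{enumerate}
We write $x\preceq_jy$ if $F_j(c)\ge0$ for all $c$ and the pair is not blocked at $j$.
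\end{definition}

The relation $\preceq_j$ involves only the first $j$ rows. Two elements of $\Wa$ are never blocked at $n$ or $\overline n$.

\begin{algorithm}[ord]\label{alg:ord}
The input is $x\in\Wa$ and a plain column $S$ of height $k$. The output is $y\in\Wa$. For $j=1,\ldots,n$, do the following.

Call an integer \emph{available} if neither its letter nor the bar of its letter occurs among the letters of $y(1),\ldots,y(j-1)$ and, in case $j\le k$, its letter lies in $S$. Let $y(j)$ be the least available integer for which $x\preceq_jy$ and, in case $j=n$, also $y\in\Wa$.
\end{algorithm}

Inside the column this amounts to a simpler rule, as we prove below.
\begin{enumerate}
\item[($*$)] For $j\le k$, the entry $y(j)$ is the first available integer $v\ge x(j)$, unless this choice makes the pair blocked at $j$ (for $j=n$: unless it gives $y\notin\Wa$). In that case, $y(j)$ is the second such integer.
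\end{enumerate}

\begin{algorithm}[Path]\label{alg:path}
The input is $x$, the output $y$ of Algorithm~\ref{alg:ord}, and a block of $\Gamma(k)$. Set $z:=x$. Go through the roots $\beta$ of the block in order. Whenever $z\uparrow\beta\preceq_ky$, select $\beta$ and set $z:=z\uparrow\beta$.
\end{algorithm}

Given $b\in B$, we split and extend its columns, leaving spin columns as they are. This gives one plain column for each block of $\Gamma$. Starting with $x=(1,\ldots,n)$, we apply the two algorithms to each column in turn, and replace $x$ by $y$ each time.

\begin{example}\label{ex:main}
In type $B_3^{(1)}$, let $b=(\overline1)\otimes(1,2,3)\otimes(0,0)$ in $B^{1,1}\otimes B^{3,1}\otimes B^{2,1}$. The middle factor is a spin column, and $\overline3,\overline2,\overline1$ are $4,5,6$. The algorithms give:
\[
\begin{array}{c|c|c|l}
\text{block}&S&y&\text{selected roots}\\ \hline
\Gamma^l(1)&\{\overline1\}&(6,2,3)&(1,2),(1,3),(1,\overline1),(1,\overline3),(1,\overline2)\\
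\Gamma^r(1)&\{\overline1\}&(6,2,3)&\text{none}\\
\Gamma^l(3)&\{1,2,3\}&(8,3,7)&(3,\overline3),(3,\overline2),(3,\overline1)\\
\Gamma^l(2)&\{2,3\}&(8,3,7)&\text{none}\\
\Gamma^r(2)&\{\overline3,\overline2\}&(10,5,7)&(2,\overline2),(2,\overline1),(1,\overline1)
\end{array}
\]
In the third line, the choice $y(1)=7$ is blocked by the window $(0,1)$.
\end{example}

\begin{theorem}\label{thm:main}
In each of the six types, and for every sequence $k_1,\ldots,k_r$, the map $\sfl$ is an isomorphism from the crystal $\A(1)$ to the crystal $B$ with its dual Demazure arrows. Its inverse is $\mathrm{Path}\circ\mathrm{ord}\circ\mathrm{extend}\circ\mathrm{split}$, and $\mathrm{ord}$ obeys the rule $(*)$. The same algorithms, started at any $x\in\Wa$, invert $\fl:\A(x)\to B$.
\end{theorem}

The proof uses the following proposition, which is proved in Section~\ref{sec:proofcrit}.

\begin{proposition}\label{prop:crit}
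Let $x,y\in\Wa$.
\begin{enumerate}
\item We have $x\le y$ if and only if $x\preceq_jy$ for all $j$ (including $\overline n$ in type $D_n$).
\item Suppose that $j<n$ and $x\preceq_iy$ for all $i\le j$. Then some $y'\ge x$ has the same letters as $y$ and the same first $j$ entries.
\item For each node $k$, we have $x\preceq_ky$ if and only if some $y'\ge x$ satisfies $y'\omega_k=y\omega_k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:col}, the map $\sfl$ is $\fl$ written in terms of columns. So the first assertion follows from Theorem~\ref{thm:general}. By Propositions~\ref{prop:inv} and~\ref{prop:crit}(3), it remains to prove $(*)$ and to show that Algorithm~\ref{alg:ord} returns $y=\up(x,\mu)$, where $\mu$ is the direction given by $S$.

Suppose that the algorithm has produced $y(1),\ldots,y(j-1)$. By Proposition~\ref{prop:crit}(1), the value $y(j)$ passes its test. Assume that some $v<y(j)$ passes it as well.

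If $j<n$, complete $(y(1),\ldots,y(j-1),v)$ to an element of $\Wa$ whose first $k$ letters form $S$. The parity conditions can be met as follows. For $k<n$, reflecting the last entry in a wall changes the parity at that wall only. For $k=n$, adding $2n$ to the last entry changes the parity at both walls; in type $D_n$ the two parities agree, by the condition on the number of barred letters of $S$. Proposition~\ref{prop:crit}(2) now gives $y'\ge x$ with direction $\mu$ which starts with these $j$ entries.

If $j=n$, let $y'=(y(1),\ldots,y(n-1),v)$. Lowering the last entry can only raise $F_{\overline n}$, so $y'\ge x$ by Proposition~\ref{prop:crit}(1).

In both cases $y\le y'$ by Lemma~\ref{lem:up}. But $v<y(j)$ means that $y\preceq_jy'$ fails, a contradiction.

We now prove $(*)$. A step labeled by a $k$-root lowers none of the first $k$ entries, so $y(j)\ge x(j)$ for $j\le k$. For candidates $v\ge x(j)$, the condition $F_j\ge0$ is then automatic. If $j=n$, consecutive candidates differ by $2n$, and $(*)$ follows.

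Let $j<n$, and suppose that a candidate $v$ is blocked by the window $(\tau,q)$. Then none of the first $j$ rows crosses the boundary of the window. The pair is not blocked at $j-1$, so row $j$ must lie inside the window. Since the window is filled, the letter of $v$ is the only available letter in it. Hence $v$ is the first candidate, and no other candidate is blocked.
\end{proof}

\subsection{The charge}
\begin{definition}
The \emph{charge} of $b\in B$ is $\kappa/2$ times the sum of the winding numbers of all the entries in the lifted filling of $\sfl^{-1}(b)$.
\end{definition}

Only Algorithm~\ref{alg:ord} is needed to compute it. In Example~\ref{ex:main}, the lifted filling has the columns $(6)$, $(6)$, $(8,3,7)$, $(8,3)$, $(10,5)$, so the charge is $2$.

\begin{theorem}\label{thm:charge}
In each of the six types, and for every sequence $k_1,\ldots,k_r$, we have $E(b)=\ch(b)$ for all $b\in B$.
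\end{theorem}

\begin{proof}
By \eqref{eq:wind}, we have $\ch(b)=\sum_ad_a(1,b)$. In view of Proposition~\ref{prop:energy} and \eqref{eq:energy}, it suffices to treat the classical highest weight elements of a single factor. For a spin column, both sides are $0$. For the KN column $(1,\ldots,h)$ in $B^{k,1}$, the rule $(*)$ gives the columns
\[
(1,\ldots,h,\overline k,\ldots,\overline{h+1})\qquad\text{and}\qquad(1,\ldots,h,2n+h+1,\ldots,2n+k).
\]
No blocking occurs, since $k-h$ is even when the wall $0$ is forked, and $n,\overline n$ do not appear when the wall $n$ is forked. So the charge is $\kappa(k-h)/2$.
\end{proof}

For partition shapes the formula takes a familiar form. Suppose that the heights weakly decrease, and that the spin node $n-1$ does not occur. Then only the rule $(*)$ is needed. Replace the entries of the lifted filling by their letters. Call a cell a \emph{descent} if its letter is smaller than that of its left neighbor. Call it \emph{exceptional} if it is the bottom cell of its column and $(*)$ took the second candidate there. Let $\operatorname{arm}(s)$ be the number of cells weakly to the right of $s$ in its row.

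\begin{corollary}
Under these assumptions,
\[
E(b)=\frac\kappa2\Big(\sum_{s\ \mathrm{descent}}\operatorname{arm}(s)+\sum_{s\ \mathrm{exceptional}}\operatorname{arm}(s)\Big).
\]
\end{corollary}

\begin{proof}
The first column has winding numbers $0$, because every element of $W$ is above the identity. Above the bottom of a column at least two letters are available, so $y(j)-x(j)<2n$. In the bottom cell, the second candidate is the first one plus $2n$. Hence, along a row, the winding number increases by one for each descent and by one for each exceptional cell.
\end{proof}

In type $C_n^{(1)}$ the second sum is empty, and we recover the theorem of \cite{LS}. In general it is needed. For example, in $B^{1,1}\otimes B^{1,1}$ of type $D_n^{(1)}$, the element $n\otimes\overline n$ has no descent but has energy $1$.

In the untwisted types, a quantum edge in position $j$ contributes $\langle\lambda,\beta_j^\vee\rangle-l_j$ to $\sum_ad_a(1,b)$, and a Bruhat edge contributes nothing. So the charge of $\sfl(J)$ is the height of $J$ in the sense of \cite{LL15}. The Ram-Yip formula at $t=0$ \cite{Len12,LNSSS2} then expresses the Macdonald polynomial as
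\[
P_\lambda(X;q,0)=\sum_{b\in B}q^{\ch(b)}X^{\wt(b)},
\]
for every dominant weight $\lambda$ in types $B_n$, $C_n$, and $D_n$.

\section{Proof of Theorem~\ref{thm:general} and Proposition~\ref{prop:energy}}\label{sec:proofgen}

\subsection{The crystal operators}
Fix $J\in\A(x)$ and $p$, and let $g(t)=\langle\fl(J)(t),\alpha_p^\vee\rangle$. Then $g(t_j)=h_j$ for $j\in\widehat I$. Call an index $j\in\{0,\ldots,m\}$ \emph{rising} if $x_j<s_px_j$, and \emph{falling} otherwise; this is its \emph{state}. Let $c_j$ be the integer for which $\phi_j(A_j)$ lies in the strip $c_j-1<\langle\cdot,\alpha_p^\vee\rangle<c_j$. This agrees with our definition of $c_0$. On $[t_j,t_{j+1}]$, the function $g$ takes values in $[c_j-1,c_j]$. It is weakly increasing there if $j$ is rising, and weakly decreasing if $j$ is falling.

We record three facts, in which $\infty-1$ means $m$.
\begin{enumerate}
\item[(S1)] Let $j\in\widehat I$. Then $h_j=c_{j-1}$ if $j-1$ is rising, and $h_j=c_{j-1}-1$ if it is falling. For $j\in I\setminus J$, the wall is crossed and the state is kept. For $j\in I\cap J$, the strip is kept and the state changes; here $x_j=s_px_{j-1}$ if $j-1$ is rising.
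\item[(S2)] For $j\notin I$, the strip is kept, and $j$ is rising if $j-1$ is.
\item[(S3)] If $j$ is rising and $j'$ is the next element of $\widehat I$ after $j$, then $j,\ldots,j'-1$ are rising and $h_{j'}=c_j$.
\end{enumerate}
For (S1), the $j$th step of the folded path heads in the direction $\dot x_{j-1}\beta_j$. For $j\in I$, this is a positive multiple of $\alpha_p$ exactly when $j-1$ is rising. The case $j=\infty$ follows from $\phi_m(A_m)=\wt(J)-\dot x_mA_\circ$.

For (S2), by (O2) and gradedness, a cover from a rising to a falling index has $x_j=s_px_{j-1}$. The corresponding wall is then orthogonal to $\alpha_p$, and it has integer height, so $j\in I$. Integrality needs comment only for $p=n$ in type $A_{2n}^{(2)}$. There the height is congruent to $l_j/2$ modulo $\Z$, and $l_j$ is even by Definition~\ref{def:adm}. Finally, (S3) follows from (S1) and (S2).

By (S1) and (S2), the peaks of $g$ are integers, so the path operators apply to $\fl(J)$. A strip above the initial one is first entered at a rising index. So (S3) gives
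\begin{equation}\label{eq:max}
c_j\le\max(M,c_0)\ \text{ for all }j,\qquad M\le\max g\le\max(M,c_0).
\end{equation}

Suppose that all the indices in a range $[j_0,j_1)$ have the same state. To \emph{flip} the range is to replace $x_j$ by $s_px_j$ on it. By (O2), this preserves the covers inside the range and their labels. It also preserves the parity requirement of Definition~\ref{def:adm}. Its effect on the path is to apply $s_p$ to the directions on $[t_{j_0},t_{j_1}]$. In the flips below, the only new covers are of the form $z\lessdot s_pz$ in positions belonging to $I$, and these satisfy the parity requirement.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item If $M>c_0$, then $f_p(J)\in\A(x)$ is obtained by flipping a range on which $g$ rises from $M-1$ to $M$, and $\fl(f_p(J))=f_p(\fl(J))$.
\item If $x<s_px$ and $M>h_\infty$, then $e_p(\fl(J))\in\fl(\A(x))$.
\item If $\max g=0$, then $\fl(J)=\fl(J')$ for some $J'\in\A(s_px)$, obtained by flipping a range on which $g$ is constant.
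\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:max} and (S1), the largest $c_j$ equals $M$. Let $j_0$ be the first index with $c_{j_0}=M$. Then $j_0\in I\setminus J$, it is rising, and $h_{j_0}=M-1$. By (S3), its successor $j_1$ in $\widehat I$ has height $M$, and it is the first index of this height. No higher strip is entered, so $j_1\in J\cup\{\infty\}$. Flipping the rising range $[j_0,j_1)$ creates a cover at $j_0$ and removes the one at $j_1$. This gives $f_p(J)$. Since $g\le M-1$ before $t_{j_0}$, the effect on the path is $f_p$.

(2) Here $M\ge c_0=0$ by (S3), so all $c_j\le M$. Let $j_0\in I$ be the last index of height $M$, and let $j_1$ be its successor in $\widehat I$. Then $j_0\in J$ and $x_{j_0}=s_px_{j_0-1}$. By (S3), no index $j\ge j_0$ is rising with $c_j=M$. Hence $[j_0,j_1)$ is falling, $h_{j_1}=M-1$, $j_1\notin J$, and $g\le M-1$ after $t_{j_1}$. Flipping this range moves the cover from $j_0$ to $j_1$, and applies $e_p$ to the path.

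(3) We have $M\le0$. Let $j_1$ be the first element of $\widehat I$. If $x<s_px$, then $[0,j_1)$ is rising and $h_{j_1}=0$ by (S3), and $j_1\in J\cup\{\infty\}$ by \eqref{eq:max}. Otherwise $c_0=1$, and by (S3) no index with $c_j=1$ is rising. So $[0,j_1)$ is falling, $h_{j_1}=0$, and $j_1\notin J$. In both cases $g$ is monotone on $[0,t_{j_1}]$ and vanishes at both ends, so it is constant there. Now flip $[0,j_1)$.
\end{proof}

\subsection{Reduction to straight paths}
A \emph{move} replaces a pair $(x,\pi)$ with $x<s_px$ by $(s_px,f_p^{\max}\pi)$. For a path $\pi$ with the integrality property of Section~\ref{sec:KR}, we have
\begin{equation}\label{eq:iff}
\pi\in B\iff f_p^{\max}\pi\in B,\qquad\quad \pi\in\fl(\A(x))\iff f_p^{\max}\pi\in\fl(\A(s_px)).
\end{equation}
The first equivalence holds because $B$ is closed under the operators. For the second, use parts (1) and (3) of Lemma~\ref{lem:ops} in one direction, and parts (3) and (2) in the other.

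\begin{lemma}\label{lem:straight}
If $\pi\in B$ or $\pi\in\fl(\A(x))$, then some sequence of moves takes $(x,\pi)$ to a pair $(z,\dot z\pi_\circ)$.
\end{lemma}

\begin{proof}
Suppose that $\pi$ agrees with $\dot x\pi_\circ$ on $[0,t]$, where $t<r$, and let $\mu$ be its next direction. In a move with index $p$, the function $g$ is weakly increasing on $[0,t]$. So $f_p^{\max}$ reflects this part, and the agreement persists. The direction just after $t$ becomes $s_p\mu$ if $\langle\mu,\alpha_p^\vee\rangle>0$, and stays $\mu$ otherwise.

Use (O3) to reach $\dot x=1$, and then move along a reduced word for $w_\circ$. At the end $\dot x=w_\circ$, and the direction after $t$ is antidominant. So the agreement now extends beyond $t$. By \eqref{eq:iff}, all the break points that occur lie in a fixed finite set, so this process terminates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
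The path $\dot z\pi_\circ$ lies in $B$, and it equals $\fl(\emptyset)$ for $\emptyset\in\A(z)$. By Lemma~\ref{lem:straight} and \eqref{eq:iff}, it follows that $\fl(\A(x))=B$. Injectivity is Proposition~\ref{prop:inv}(1), and weights are preserved by construction. The assertions about $f_p$ follow from \eqref{eq:max} and Lemma~\ref{lem:ops}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
Let $x<s_px$. By \eqref{eq:deg}, a flip changes $d_a$ by $\delta_{p,0}$ times the increase of $g$ on the part of the range that lies in $[a-1,a]$. Since $g$ is integral at integer times, Lemma~\ref{lem:ops} gives
\[
d_a(x,f_pb)=d_a(x,b)+\delta_{p,0}\,[f_p\text{ acts on the $a$th factor}],\qquad d_a(s_px,b)=d_a(x,b)\ \text{ if }\varphi_p(b)=0.
\]
Here $[\,\cdot\,]$ is $1$ if the statement holds and $0$ otherwise. In particular, $d_a(1,\cdot)$ is constant on classical components.

Let $R$ interchange the factors $a-1$ and $a$, and put
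\[
Q(x,b)=d_a(x,b)-d_{a-1}(x,Rb)-\sH(b_{a-1}\otimes b_a).
\]
Under $f_0$, the difference of the first two terms changes by $+1$ if $f_0$ acts on factor $a$ of both $b$ and $Rb$. It changes by $-1$ if $f_0$ acts on factor $a-1$ of both, and is unchanged otherwise. This is exactly how $\sH$ changes. So $Q$ is invariant under moves.

A straight path $b=\dot z\pi_\circ$ lies in the classical component of $\pi_\circ$. Hence $\sH$ vanishes on it, and $Rb$ is the straight path given by $\dot z$. Both $d_a(z,b)$ and $d_{a-1}(z,Rb)$ equal $\deg_z(\omega_{k_a})$, so $Q(z,b)=0$. By Lemma~\ref{lem:straight}, $Q$ vanishes identically. The formula follows by moving the $a$th factor to the front, one position at a time.
\end{proof}

\section{Proof of Proposition~\ref{prop:crit}}\label{sec:proofcrit}

Fix $j$ and drop it from the notation. Let $X$ and $Y$ be the sets of letters in the first $j$ rows of $x$ and $y$. We identify integers with their letters. Then
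\begin{equation}\label{eq:diff}
N^x(c-1)-N^x(c)=[c\in X],\qquad F(c-1)-F(c)=[c\in Y]-[c\in X].
\end{equation}
In particular, $F(\tau-q)=F(\tau+q)$ whenever $X$ and $Y$ both fill the window $(\tau,q)$.

\subsection{Necessity}
\begin{lemma}\label{lem:nec}
If $x\le y$, then $x\preceq_jy$.
\end{lemma}

\begin{proof}
First let $x<y$ be a step. For the label $(i,l)$, row $i$ moves up along an arc of the circle $\Z/2n$, and row $l>i$ moves down along the same arc. For the other labels, no row moves down. Hence $F\ge0$. For $j=\overline n$, the same argument applies with the labels $(i,n)$ and $(i,\overline n)$ interchanged.

Suppose that the pair is blocked by the window $(\tau,q)$. If two of the first $j$ rows move, their arcs are either opposite or mirror images under $v\mapsto1-v$, so $F(\tau)$ is even. Thus exactly one of these rows moves. It crosses $\tau$ and stays inside the window. Since $X$ and $Y$ both fill the window, its letter is replaced by the bar of that letter. So the step is a reflection in the forked wall $\tau$, which is not allowed.

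It remains to check transitivity. Let $x\preceq_jz\preceq_jy$. The function $F$ for $x,y$ is the sum of the nonnegative functions for $x,z$ and for $z,y$. Suppose that $X$ and $Y$ fill a window $(\tau,q)$ at a forked wall, and that $F(\tau+q)=0$. Then both summands vanish at $\tau\pm q$, so the letters of $z$ fill the window by \eqref{eq:diff}. Hence both summands are even at $\tau$, and so is $F$.
\end{proof}

\subsection{Sufficiency}
Let $m_p(x)=x$ if $\dot x^{-1}\alpha_p>0$, and $m_p(x)=s_px$ otherwise. On $\Wa$, this is $\min(x,s_px)$.

\begin{lemma}\label{lem:mono}
If $x,y\in\Wa$ and $x\preceq_jy$, then $m_p(x)\preceq_jm_p(y)$.
\end{lemma}

\begin{proof}
We use primes for the data of $x'=m_p(x)$ and $y'=m_p(y)$.

\emph{Case 1: $0<p<n$.} The function $N^x$ can change only at the cuts $c\equiv\pm p$. The numbers $[c\in X']-[c+1\in X']$ for these two cuts cannot have opposite signs, because $X'$ is plain. Their sum is $\langle\wt(X'),\alpha_p^\vee\rangle$, which is nonnegative since $\dot x'^{-1}\alpha_p>0$. Hence, for $c\equiv\pm p$,
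\begin{equation}\label{eq:floor}
c+1\in X'\ \Longrightarrow\ c\in X',\qquad\quad N^{x'}(c)=\Big\lfloor\frac{N^x(c-1)+N^x(c+1)}2\Big\rfloor .
\end{equation}
The same holds for $y$, so $F'\ge0$.

Suppose that $x',y'$ are blocked by a window $(\tau,q)$. If $\tau+q\not\equiv\pm p$, then nothing changes at the cuts $\tau$ and $\tau\pm q$, so $x,y$ are blocked too, a contradiction. If $\tau+q\equiv\pm p$, it therefore suffices to show that $x',y'$ are also blocked by $(\tau,q-1)$ or by $(\tau,q+1)$.

Each of $X',Y'$ contains exactly one of the extreme letters $\tau-q+1$ and $\tau+q$. If they contain the same one, then $F'(\tau+q-1)=0$ by \eqref{eq:diff}. Since $F'(\tau)$ is odd, we have $q>1$, and the window $(\tau,q-1)$ blocks.

Otherwise, $F'(\tau+q-1)\ge0$ forces $\tau+q\in Y'$ and $\tau-q+1\in X'$. By \eqref{eq:floor}, $\tau-q\in X'$. Now $F'(\tau-q-1)=[\tau-q\in Y']-1$ is nonnegative. So it is $0$, and $\tau-q\in Y'$. Thus the window $(\tau,q+1)$ blocks.

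Note that this case did not use the parity conditions that define $\Wa$.

\emph{Case 2: $p$ is a wall that is not forked.} Only the cut $p$ is affected, and \eqref{eq:floor} holds there, so $F'\ge0$. Blocking at the other wall can occur only for $j<n$, and then $q\le j<n$. So it does not involve the cut $p$.

\emph{Case 3: $p=\tau$ is a forked wall.} We have $m_0=\sigma_0m_1\sigma_0$ and $m_n=\sigma_nm_{n-1}\sigma_n$. By Case 1, it suffices to show that applying $\sigma=\sigma_\tau$ to both $x$ and $y$ preserves $\preceq_j$, for any pair with $F_n$ even at the forked walls.

Only the cut $\tau$ is affected. If $X$ and $Y$ both meet $\{\tau,\tau+1\}$, then $F(\tau)$ changes by an even number. So blocking at $\tau$ is unaffected, and blocking at the other wall is unaffected as in Case 2. It remains to show that the new value of $F(\tau)$ is nonnegative.

If $X$ misses $\{\tau,\tau+1\}$, then $N^{\sigma y}(\tau)\ge N^y(\tau+1)\ge N^x(\tau+1)=N^{\sigma x}(\tau)$. If $Y$ misses it, then $N^{\sigma y}(\tau)=N^y(\tau-1)\ge N^x(\tau-1)\ge N^{\sigma x}(\tau)$. Suppose that both meet it. The new value is at least $F(\tau+1)-1$, so we may assume $F(\tau+1)=0$. The window $(\tau,1)$ does not block, so $F(\tau)$ is even, hence $0$. Then $X$ and $Y$ contain the same letter of this window, and the new value is $0$.
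\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
By (O3), we can go down from $y$ along covers $s_pz\lessdot z$ until the classical part is $w_\circ$. We then continue down along a reduced word for $w_\circ$, reaching an element $y^*$ with classical part $1$. Let $x^*$ be the result of applying the same maps $m_p$ to $x$. The final reduced word makes the classical part of $x^*$ equal to $1$ as well.

Thus $y^*=x^*+2n\xi$, where $\xi$ lies in the translation lattice $T$. This lattice is $\Z^n$ if no wall is forked, and consists of the integer vectors with even sum otherwise. For the pair $x^*,y^*$, the function $F_j$ is the constant $\xi_{[j]}=\xi_1+\cdots+\xi_j$, where $\xi_{[\overline n]}=\xi_{[n-1]}-\xi_n$. By Lemma~\ref{lem:mono},
\begin{equation}\label{eq:xi}
x\preceq_jy\ \Longrightarrow\ \xi_{[j]}\ge0.
\end{equation}

Applying $\uparrow\beta$ twice, for a simple root $\beta$, adds $2n$ times a vector in $T$. These vectors form a basis of $T$. They are the $\ve_i-\ve_{i+1}$, together with $\ve_n$, $2\ve_n$, or $\ve_{n-1}+\ve_n$, according as there are zero, one, or two forked walls. Their nonnegative integer combinations form the set $T_+$ of all $\eta\in T$ with $\eta_{[j]}\ge0$ for all $j$.

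So $x^*\le x^*+2n\eta$ for $\eta\in T_+$. Apply to both sides the maps $z\mapsto\max(z,s_pz)$, with our indices $p$ in reverse order. They preserve the order and commute with translations. They take $y^*$ back to $y$, and they take $x^*$ to an element weakly above $x$. Hence
\begin{equation}\label{eq:eta}
x\le y+2n(\eta-\xi)\qquad\text{for all }\eta\in T_+ .
\end{equation}

Part (1) follows from Lemma~\ref{lem:nec}, together with \eqref{eq:xi} and \eqref{eq:eta} for $\eta=\xi$. For (2), take $\eta=(\xi_1,\ldots,\xi_j,-\xi_{[j]},0,\ldots,0)$.

For (3), suppose that $x\preceq_ky$. Let $\eta$ be the term indexed by the node $k$ in the expansion of $\xi$ in the above basis. Then $\eta\in T_+$ by \eqref{eq:xi}, and $\eta-\xi$ is orthogonal to $\omega_k$. So \eqref{eq:eta} provides $y'$. Conversely, the relation $x\preceq_ky$ depends only on the set of letters and the sum of the winding numbers in the first $k$ rows of $y$, that is, only on $y\omega_k$. So the converse follows from Lemma~\ref{lem:nec}.
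\end{proof}

\section{Proof of Proposition~\ref{prop:col}}\label{sec:proofcol}

We view a pair $(L,L')$ of plain columns as the path with directions $\wt(L)$ and $\wt(L')$, each for time $\frac12$. Suppose that the two columns involve the same letters up to bars. We encode the pair by a word of length $n$, whose $a$th symbol is:
\[
\begin{array}{c|ccccc}
\text{symbol}&\circ&+&-&\su&\sd\\ \hline
\text{letter in }L&\text{none}&a&\overline a&a&\overline a\\
\text{letter in }L'&\text{none}&a&\overline a&\overline a&a
\end{array}
\]
The roots in $\Gamma^r(k)$ only permute and bar the first $k$ letters. So, by Theorem~\ref{thm:general}, every path in $B^{k,1}$ is given by such a word, with $n-k$ circles. Integrality of the peaks excludes the factors $\su\circ$ and $\circ\sd$.

\subsection{Splitting and extending commute with the operators}
In types $B$ and $D$, Lecouvey \cite[Proposition 3.1.9]{Lec} proved that $C\mapsto lC\otimes rC$ carries $f_p$ to $f_p^2$ and doubles $\varphi_p$, for $p\ne0$. Plain columns are extremal, so this says that the paths $(lC,rC)$ have integral peaks, and that $C\mapsto(lC,rC)$ commutes with $f_1,\ldots,f_n$. The type $C$ case follows. Indeed, its columns are the type $B$ columns without zeros, with the same $f_1,\ldots,f_{n-1}$; and $f_n$ changes $n$ to $\overline n$ in both $C$ and $(lC,rC)$ when $n\in C$ and $\overline n\notin C$, and kills both otherwise.

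Extending turns the first $k-h$ circles into $\sd$. For $0<p<n$, the operator $f_p$ acts on the symbols in positions $p$ and $p+1$. If one of them is a circle, the only nonzero actions are the first two below:
\[
+\circ\ \mapsto\ \circ+,\qquad \circ-\ \mapsto\ -\circ,\qquad\qquad +\sd\ \mapsto\ \sd+,\qquad \sd-\ \mapsto\ -\sd .
\]
The last two show that the same action takes place after the circle is converted. The other factors containing a circle are $\circ+$, $-\circ$, $\circ\su$, $\sd\circ$, and $\circ\circ$. Conversion turns them into $\sd+$, $-\sd$, $\sd\su$, $\sd\sd$, or $\sd\circ$, and $f_p$ kills all of these. The operator also preserves the relative order of the circles. So it commutes with extending.

If $\alpha_n=2\ve_n$, then $f_n$ acts on the last symbol, and kills both $\circ$ and $\sd$. If $\alpha_n=\ve_n$, then $k<n$ and the last circle is not converted. In type $D_n$ we have $k\le n-2$, and the last two circles are not converted. In these two cases, $f_n$ involves no converted circle, and preserves the number of circles in the positions where it acts. So $f_n$ commutes with extending in all cases.

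\subsection{The highest weight elements}
The column $(1,\ldots,h)$ is sent to the word $+^h\,\sd^{k-h}\,\circ^{n-k}$. It remains to show that this is the classical highest weight path of weight $\ve_1+\cdots+\ve_h$ in $B^{k,1}$.

By its weight, that path is $+^h$ followed by a word in $\su,\sd,\circ$. For a highest weight path, $\max g=g(1)$ for each $p\neq0$. This excludes the factors $\su\sd$, $\su\circ$, and $\circ\sd$. So the word is $+^h\,\sd^{a}\,\circ^{n-k}\,\su^{c}$ with $a+c=k-h$.

If $c>0$, then $\max g>g(1)=0$ for $p=n$. In type $D_n$, this is because the word ends in $\su\su$ or $\circ\su$; in the other types, it is because the word ends in $\su$. Hence $c=0$, which proves Proposition~\ref{prop:col}. \qed

\end{document}
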